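\documentclass{amsproc}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\bR}{\mathbb R}
\newcommand{\SL}{{\rm SL}}
\newcommand{\id}{{\rm id}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\title[Nearly pseudo-K\"ahler structures on $\SL(2,\bR)\times\SL(2,\bR)$]{A short uniqueness proof for the left-invariant nearly pseudo-K\"ahler structure on $\SL(2,\bR)\times\SL(2,\bR)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sch\"afer and Schulte-Hengesbach proved that $\SL(2,\bR)\times\SL(2,\bR)$ carries, up to homothety, exactly one left-invariant nearly pseudo-K\"ahler or nearly para-K\"ahler structure with $\|\n J\|^2\ne0$. We derive this theorem directly from the Koszul formula, without stable forms, normal forms of matrices or computer algebra. The argument makes the hypothesis on $\|\n J\|^2$ unnecessary and applies to every product of two simple three-dimensional Lie groups.
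\end{abstract}

\maketitle

\section{Introduction}

Ledger and Obata \cite{LO} showed that the square of a Lie group is a 3-symmetric space. By the work of Gray \cite{G}, this produces a left-invariant nearly K\"ahler structure on $S^3\times S^3$ and an indefinite one on $\SL(2,\bR)\times\SL(2,\bR)$. Uniqueness of the first is due to Butruille \cite{Bu,Bu2}. Uniqueness of the second is the main theorem of Sch\"afer and Schulte-Hengesbach \cite[Theorem 4.2]{SSH}, who treat all signatures and the para-complex case together, assuming $\|\n J\|^2\neq0$.

Let us describe the structure in question. Let $G$ be a Lie group whose Lie algebra $\g$ is simple, with Killing form $K$, and let $\Delta\subset G^3$ be the diagonal. The tangent space of $G^3/\Delta$ at the origin is identified with the orthogonal complement $\mathfrak p$ of the diagonal in $(\g^3,K\oplus K\oplus K)$. The shift $\theta(X,Y,Z)=(Z,X,Y)$ is an isometry of $\mathfrak p$ with $\theta^2+\theta+\id=0$. Hence $(2\theta+\id)/\sqrt3=(\theta-\theta^{-1})/\sqrt3$ is an orthogonal complex structure. We pull these data back to $G\times G$ along $(a,b)\mapsto(a,b,1)\Delta$, whose differential sends $(X,Y)$ to the orthogonal projection of $(X,Y,0)$ to $\mathfrak p$. The result is the left-invariant almost pseudo-Hermitian structure
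\begin{equation}\label{model}
\begin{split}
g_0\big((X,Y),(X',Y')\big)&=\tfrac13\big(2K(X,X')+2K(Y,Y')-K(X,Y')-K(Y,X')\big),\\
J_0(X,Y)&=\tfrac1{\sqrt3}\,(X-2Y,\;2X-Y).
\end{split}
\end{equation}

The uniqueness proofs known to us follow a common plan. They replace the nearly K\"ahler condition by the exterior system of Reyes Carri\'on \cite{RC}, put the matrix of the fundamental two-form into a normal form, recover the other tensors by Hitchin's theory of stable forms \cite{H}, and solve the resulting polynomial equations. On $S^3\times S^3$ the matrix can be diagonalised. This is used both by Butruille and in the later treatment of Madsen and Salamon \cite{MS}. On $\SL(2,\bR)\times\SL(2,\bR)$ diagonalisation is not available. In \cite{SSH}, the exterior system is first extended to indefinite metrics, a triangular normal form is then found by distinguishing causal types, and finally nine equations in six parameters, obtained with the help of Maple, are solved.

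The purpose of this note is to replace all of these steps by a short computation with the Levi-Civita connection. We keep one observation from \cite[Lemma 2.2]{Bu2} and \cite[Lemma 4.4]{SSH}, and prove it again: the two simple ideals of the Lie algebra are Lagrangian. This already determines the covariant derivative in the directions of either ideal. Computing one component of the Lie bracket in two ways, we then find that the diagonal block $P\colon\g\to\g$ of $J$ satisfies
\[
[PY,PZ]=-\tfrac{\ve}{3}\,[Y,Z],\qquad\text{where } J^2=\ve\,\id .
\]
So $P$ is a real scalar with square $-\ve/3$. This excludes the para-complex case $\ve=1$ and leads at once to \eqref{model}.

No assumption on $\|\n J\|^2$ enters the argument. We therefore also exclude nearly para-K\"ahler structures with $\|\n J\|^2=0$, which do occur on other six-dimensional Lie groups \cite{CS}. Since the signature of $K$ plays no role, Butruille's theorem is proved at the same time.

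Section \ref{prelim} fixes the notation and derives the few general identities we need. Section \ref{mainsection} contains the proof. Apart from textbook facts, it does not depend on any of the papers cited.

\section{Preliminaries}\label{prelim}

\subsection{Nearly pseudo-K\"ahler and nearly para-K\"ahler manifolds}

We adopt the terminology of \cite{SSH}. Let $\ve\in\{\pm1\}$. An \emph{almost $\ve$-Hermitian structure} is a pair $(g,J)$ of a pseudo-Riemannian metric and a $g$-skew-symmetric endomorphism field with $J^2=\ve\,\id$. Thus $g(JU,JV)=-\ve g(U,V)$, and $\omega=g(\cdot,J\cdot)$ is a non-degenerate two-form. The structure is \emph{nearly $\ve$-K\"ahler} if $(\n_UJ)U=0$ for all $U$, where $\n$ is the Levi-Civita connection. One reads ``pseudo'' for $\ve=-1$ and ``para'' for $\ve=1$. A \emph{homothety} multiplies $g$ by a non-zero constant of either sign. In a signature $(r,s)$, the number $r$ counts the negative directions.

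The endomorphism $\n_UJ$ is skew-symmetric and anticommutes with $J$. On a nearly $\ve$-K\"ahler manifold, the tensor
\[
A(U,V,W):=g((\n_UJ)V,W)=-(\n_U\omega)(V,W)
\]
is therefore a three-form, $d\omega=-3A$, and $A(U,JV,W)=A(U,V,JW)$. As $A$ is alternating, $J$ can be moved between any two of its arguments. It follows that
\[
T(U,V,W):=3\ve\,A(U,V,JW)
\]
is again a three-form, and that
\begin{equation}\label{move}
T(JU,V,W)=T(U,JV,W)=T(U,V,JW)=3A(U,V,W).
\end{equation}
By $\|\n J\|^2$ we mean the squared length of the three-form $A$.

\subsection{Left-invariant structures}

Suppose that $(g,J)$ is a left-invariant nearly $\ve$-K\"ahler structure on a Lie group with Lie algebra $\fl$. For $U,V,W\in\fl$, the Koszul formula and the equation $3A=-d\omega$ become
\begin{align}
2g(\n_UV,W)&=g([U,V],W)-g([V,W],U)+g([W,U],V),\label{koszul}\\
T(U,V,JW)&=\omega([U,V],W)+\omega([V,W],U)+\omega([W,U],V).\label{domega}
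\end{align}
The first formula holds for any left-invariant metric and gives in particular
\begin{equation}\label{UU}
g(\n_UU,W)=g([W,U],U).
\end{equation}

\section{Left-invariant nearly $\ve$-K\"ahler structures on $\SL(2,\bR)\times\SL(2,\bR)$}\label{mainsection}

\subsection{Three facts from linear algebra}

\begin{lemma}\label{algebra}
Let $\g$ be a simple real Lie algebra of dimension three.
\begin{enumerate}[(i)]
\item The bracket $\Lambda^2\g\to\g$ is bijective.
\item Every $\ad$-invariant symmetric bilinear form on $\g$ is a multiple of $K$.
\item If $P\in{\rm End}(\g)$ and $\mu\neq0$ satisfy $[PY,PZ]=\mu[Y,Z]$ for all $Y,Z\in\g$, then $P=\lambda\,\id$ for a real number $\lambda$ with $\lambda^2=\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map is onto, and both spaces have dimension three.

(ii) The form is $K(L\cdot,\cdot)$ for some $L$ commuting with $\ad(\g)$. Since the dimension is odd, $L$ has a real eigenvalue. Its eigenspace is an ideal, hence all of $\g$.

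(iii) By (i), $PY\wedge PZ=\mu\,Y\wedge Z$. So $P$ preserves every plane. Every line is an intersection of two planes, so $P$ preserves every line and is a scalar.
\end{proof}

\subsection{Existence}

The next statement is a special case of \cite[Proposition 5.6]{G}, and the connection of $g_0$ is tabulated in \cite{GV}. We include the brief verification.

\begin{lemma}\label{existence}
The structure $(g_0,J_0)$ is nearly pseudo-K\"ahler.
\end{lemma}

\begin{proof}
Let $U=(X,Y)$, $U'=(X',Y')$ and $C=[X,Y]$. By \eqref{UU} and the invariance of $K$,
\[
g_0(\n_UU,U')=\tfrac13K(C,Y'-X')=\tfrac13\,g_0\big((-C,C),U'\big).
\]
Hence $\n_UU=\frac13(-C,C)$. Polarising and using that $\n$ is torsion-free, we get
\[
\n_UU'=\tfrac12[U,U']+\tfrac16(-D,D),\qquad D=[X,Y']+[X',Y].
\]
For $U'=J_0U$ we have $D=0$, and so $\n_U(J_0U)=\frac12[U,J_0U]=-\frac1{\sqrt3}(C,C)=J_0\n_UU$.
\end{proof}

\subsection{Proof of uniqueness}

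We can now state and prove the theorem of Sch\"afer and Schulte-Hengesbach, with the condition $\|\n J\|^2\ne0$ moved from the hypothesis to the conclusion.

\begin{theorem}\label{main}
Let $G$ be a Lie group with Lie algebra $\mathfrak{sl}(2,\bR)$. Up to homothety, every left-invariant nearly $\ve$-K\"ahler structure on $G\times G$ is isomorphic to the 3-symmetric nearly pseudo-K\"ahler structure $(g_0,J_0)$. If $G$ is connected, the isomorphism can be chosen to be a group automorphism. The structure satisfies $\|\n J\|^2\neq0$, and it has signature $(4,2)$ when scaled so that $\|\n J\|^2>0$. In particular, $G\times G$ admits no left-invariant nearly para-K\"ahler structure.
\end{theorem}

The proof consists of three lemmas. In all of them, $\g$ and $\h$ are arbitrary simple real Lie algebras of dimension three, and $(g,J)$ is a left-invariant nearly $\ve$-K\"ahler structure on a Lie group with Lie algebra $\fl=\g\oplus\h$. The letters $X,Y,Z$ denote elements of $\g$.

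\begin{lemma}\label{lagrangian}
The form $\omega$ vanishes on $\g$ and on $\h$. In particular, $J\g=\g^\perp$.
\end{lemma}

\begin{proof}
Choose a pseudo-orthonormal basis of $\fl$ of the form $p_1,p_2,p_3,Jp_1,Jp_2,Jp_3$ and put $q_i=\ve g(p_i,p_i)Jp_i$. Then $\omega(p_i,q_j)=\delta_{ij}$ and $\omega(p_i,p_j)=\omega(q_i,q_j)=0$. By \eqref{move}, $T(p_i,q_i,\cdot)=0$. Summing \eqref{domega} over $i$, we obtain for all $W\in\fl$
\[
0=\sum_i\Big(\omega([p_i,q_i],W)+\omega(p_i,[W,q_i])+\omega([W,p_i],q_i)\Big)
=\omega\Big(\sum_i[p_i,q_i],W\Big)+\tr\ad_W .
\]
The trace is zero because $\fl=[\fl,\fl]$. Hence the bivector $\pi=\sum_ip_i\wedge q_i$ lies in the kernel of the bracket $\Lambda^2\fl\to\fl$. By Lemma \ref{algebra}(i), this kernel is $\g\wedge\h$. In a basis adapted to $\g\oplus\h$, the matrix of $\pi$ thus has vanishing diagonal blocks. The same is true of its inverse, which is the matrix of $\omega$ up to sign. In particular $J\g\subset\g^\perp$, and both spaces have dimension three.
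\end{proof}

The second lemma shows that the factors are totally geodesic and carry bi-invariant metrics. For a related statement on invariant Lagrangian submanifolds, in which the ambient space is assumed to be 3-symmetric, see \cite[Theorem 7.1]{SS}.

\begin{lemma}\label{connection}
If $U,V$ both lie in $\g$ or both lie in $\h$, then
\begin{equation}\label{Tbracket}
T(U,V,W)=g([U,V],W)\qquad\text{for all }W\in\fl .
\end{equation}
Moreover, the restriction of $g$ to $\g$ equals $cK$ with $c\neq0$, and
\begin{equation}\label{nabla}
\n_XY=\tfrac12[X,Y],\qquad \n_X(JY)=\tfrac16J[X,Y].
\end{equation}
\end{lemma}

\begin{proof}
Each summand is an ideal on which $\omega$ vanishes, so the last two terms in \eqref{domega} are zero. What remains is $T(U,V,JW)=g([U,V],JW)$, which is \eqref{Tbracket}.

In particular, $g([X,Y],Z)$ is alternating. The restriction of $g$ to $\g$ is therefore $\ad$-invariant, and it equals $cK$ by Lemma \ref{algebra}(ii). Only the $\g$-component of $W$ contributes to $[W,X]$, so \eqref{UU} gives $\n_XX=0$ and hence $\n_XY=\frac12[X,Y]$. By \eqref{move} and \eqref{Tbracket},
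\[
3g((\n_XJ)Y,W)=g([X,Y],JW)=-g(J[X,Y],W).
\]
Thus $\n_X(JY)=(\n_XJ)Y+J\n_XY=(-\frac13+\frac12)J[X,Y]$, which proves \eqref{nabla}.

If $c$ were zero, then $\g=\g^\perp=J\g$. Both formulas in \eqref{nabla} would apply to $\n_X(JY)$ and give $J^{-1}\ad_XJ=\frac13\ad_X$ on $\g$. Taking traces of squares, we would get $K=\frac19K$, which is absurd.
\end{proof}

Since $c\ne0$, we have an orthogonal decomposition $\fl=\g\oplus J\g$. Put $\tau(X,Y,Z):=g([X,Y],Z)$, a non-zero three-form on $\g$. By \eqref{Tbracket} and \eqref{move}, it determines $T$:
\begin{equation}\label{table}
\begin{aligned}
T(X,Y,Z)&=\tau(X,Y,Z),&\qquad T(X,Y,JZ)&=0,\\
T(X,JY,JZ)&=\ve\,\tau(X,Y,Z),& T(JX,JY,JZ)&=0.
\end{aligned}
\end{equation}
It remains to locate $\h$ in this decomposition. To this end, write
\[
JY=PY+QY\qquad\text{with}\quad P\colon\g\to\g,\quad Q\colon\g\to\h .
\]

\begin{lemma}\label{key}
We have $\ve=-1$ and $P=\lambda\,\id$ with $\lambda=\pm1/\sqrt3$. The map $\varphi:=\frac1{2\lambda}Q$ is an isomorphism of Lie algebras from $\g$ to $\h$.
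\end{lemma}

\begin{proof}
Let $V=QY=JY-PY$ and $W=QZ=JZ-PZ$. We compute $g([V,W],X)$ twice. Since $V,W\in\h$, formulas \eqref{Tbracket} and \eqref{table} give
\[
g([V,W],X)=T(X,V,W)=\ve\,\tau(X,Y,Z)+\tau(X,PY,PZ).
\]
Since $X$ commutes with $V$ and $W$, formulas \eqref{koszul} and \eqref{nabla} give
\begin{align*}
g([V,W],X)=-2g(\n_XV,W)&=-g\big(\tfrac13J[X,Y]-[X,PY],\,JZ-PZ\big)\\
&=\tfrac\ve3\,\tau(X,Y,Z)-\tau(X,PY,PZ).
\end{align*}
Comparing the two, we find $\tau(X,PY,PZ)=-\frac\ve3\tau(X,Y,Z)$. As $g$ is non-degenerate on $\g$, this means
\[
[PY,PZ]=-\tfrac\ve3\,[Y,Z].
\]
By Lemma \ref{algebra}(iii), $P=\lambda\,\id$ with $\lambda$ real and $\lambda^2=-\ve/3$. This proves the first assertion.

Using \eqref{Tbracket} and \eqref{table} once more, now with $\ve=-1$, we get
\[
g([QY,QZ],JX)=T(JX,\,JY-\lambda Y,\,JZ-\lambda Z)=2\lambda\,\tau(X,Y,Z)=2\lambda\,g(Q[Y,Z],JX).
\]
So $[QY,QZ]-2\lambda Q[Y,Z]$ lies in $\h\cap(J\g)^\perp=\h\cap\g=0$, which says that $\varphi$ is a homomorphism. It is injective because $J\g\cap\g=0$, and hence bijective.
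\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence is Lemma \ref{existence}. Let $(g,J)$ be any left-invariant nearly $\ve$-K\"ahler structure on $G\times G$. By Lemma \ref{key}, $\ve=-1$, and after pulling back by the Lie algebra automorphism $\id\oplus\varphi$ we have
\[
J(X,0)=\lambda\,(X,2X)=\pm J_0(X,0).
\]
Both $J$ and $\pm J_0$ square to $-\id$, so they agree on $J\g$ as well, and therefore on $\fl$. The metrics $g$ and $g_0$ are both $J$-invariant, both make $\g$ orthogonal to $J\g$, and they are proportional on $\g$. Hence they are proportional on $\fl$. Exchanging the two factors preserves $g_0$ and turns $J_0$ into $-J_0$, which removes the sign.

If $G$ is connected, it is a quotient of the universal cover of $\SL(2,\bR)$ by a subgroup of the centre. This centre is cyclic, so each of its subgroups is preserved by all automorphisms of the cover. Thus $\id\oplus\varphi$ integrates to an automorphism of $G\times G$. If $G$ is not connected, we apply this to the identity component and carry the isomorphism to the other components by left translations.

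Finally, let $e_1,e_2,e_3$ be a pseudo-orthonormal basis of $\g$, and put $\sigma_i=g(e_i,e_i)=g(Je_i,Je_i)$. By \eqref{move} and \eqref{table}, $A$ has four non-zero components in the basis $e_i,Je_i$. They belong to $(Je_1,e_2,e_3)$, $(e_1,Je_2,e_3)$, $(e_1,e_2,Je_3)$ and $(Je_1,Je_2,Je_3)$, and each equals $\pm\frac13\tau(e_1,e_2,e_3)$. Therefore
\[
\|\n J\|^2=\tfrac49\,\sigma_1\sigma_2\sigma_3\,\tau(e_1,e_2,e_3)^2\neq0 .
\]
The Killing form of $\mathfrak{sl}(2,\bR)$ is indefinite. So this number is positive exactly when two of the $\sigma_i$ are negative, that is, when $g$ has signature $(4,2)$.
\end{proof}

\begin{remark}
For connected groups $G$ and $H$ with Lie algebra $\mathfrak{sl}(2,\bR)$ which are not isomorphic, the exchange of factors is not available. The same proof then gives uniqueness on $G\times H$ up to homothety and the sign of $J$, as in \cite[Remark 4.3]{SSH}.
\end{remark}

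We close with the other products of two simple three-dimensional groups. Part (i) below contains Butruille's theorem \cite[Proposition 2.5]{Bu2} and its extension to indefinite metrics in \cite[Proposition 4.7]{SSH}.

\begin{Prop}
\begin{enumerate}[(i)]
\item Up to homothety and automorphisms, $(g_0,J_0)$ is the only left-invariant nearly $\ve$-K\"ahler structure on $S^3\times S^3$. In particular, every such structure has $\ve=-1$ and a definite metric.
\item A Lie group with Lie algebra $\mathfrak{su}(2)\oplus\mathfrak{sl}(2,\bR)$ admits no left-invariant nearly $\ve$-K\"ahler structure.
\end{enumerate}
\end{Prop}

\begin{proof}
For (i), the first paragraph of the proof of Theorem \ref{main} applies unchanged. The automorphism integrates because $S^3$ is simply connected, and $g_0$ is definite because $K$ is. Part (ii) follows from Lemma \ref{key}, since the two ideals are not isomorphic.
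\end{proof}

\end{document}
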